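\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Nodal sets for bi-Laplace equations]
{A short proof of the polynomial upper bound of nodal sets for bi-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu proved that the nodal set of a solution of $\triangle_g^2u=Wu$ on a compact smooth manifold has measure at most polynomial in $\|W\|_{L^\infty}$. We give a simpler proof. A weighted maximum principle, derived from the Carleman estimate for the flat Laplacian, shows directly that the points of almost maximal growth lie near an affine subspace of codimension two. This replaces the simplex lemma, the hyperplane lemma, the propagation of smallness from Cauchy data and the multiscale counting of cubes.
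\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the zero set of a real-valued solution $u\not\equiv0$ of
\begin{equation}
\triangle_g^2u=W(x)u\quad\mbox{on }\mathcal M,\qquad \|W\|_{L^\infty}\le M.
\label{eq}
\end{equation}
Here $M\ge1$, and $\mathcal M$ is a compact connected smooth Riemannian manifold without boundary, of dimension $n\ge2$.

The model problem is Yau's conjecture \cite{Yau82} that the nodal set of a Laplace eigenfunction with eigenvalue $\lambda$ has measure comparable to $\sqrt\lambda$. Donnelly and Fefferman \cite{DF88} proved it for analytic metrics. For smooth metrics, the exponential upper bound of Hardt and Simon \cite{HS89} was reduced to a polynomial one by Logunov \cite{Lo18}, and the recent preprint \cite{OAI26} gives an example in which the power $1/2$ is exceeded. For equation \eqref{eq}, Zhu obtained an implicit bound $C(M)$ in \cite{Zhu19}, and then the following result in \cite{Zhu26}.

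\begin{theorem}\label{main}
Let $u\not\equiv0$ solve \eqref{eq}. Then
$$H^{n-1}(\{x\in\mathcal M: u(x)=0\})\le CM^\beta,$$
where $C$ depends only on $\mathcal M$, and $\beta>\frac14$ depends only on $n$.
\end{theorem}

The proof in \cite{Zhu26} carries Logunov's scheme over to \eqref{eq}. A new Carleman estimate with variable coefficients gives the almost monotonicity of the doubling index, and hence a simplex lemma. A second Carleman estimate and a Caccioppoli inequality, both with boundary terms, give propagation of smallness from Cauchy data, and hence a hyperplane lemma. The two lemmas are then combined by the multiscale counting argument of \cite[Sections 4 and 5]{Lo18}.

We avoid these steps by two observations. First, a polynomial loss is harmless, so we may start from balls of radius about $M^{-2}$. There $\triangle_g^2-W$ is so close to the flat bi-Laplacian that the classical Carleman estimate with weight $|x-p|^{-\tau}$ absorbs the whole difference. This gives a maximum principle for $|x-p|^{-\tau}|u|$, with any pole $p$ (Lemma \ref{max}).

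Second, this maximum principle confines the points of almost maximal growth $N$ to a thin neighborhood of a subspace of codimension two (Lemma \ref{codim}). Indeed, suppose that $n$ such points span a hyperplane. Then, at large distances, $|u|^{1/N}$ has a ridge along the normal line. Moving the pole along this line turns the ridge into an interior maximum, which is impossible. Since there is a whole dimension to spare, a volume count bounds the number of bad cubes.

Apart from textbook facts, we use one result without proof. It is the doubling inequality \cite[Theorem 3]{Zhu19}, which is also quoted in \cite{Zhu26}: every solution of \eqref{eq} satisfies
\begin{equation}
\|u\|_{L^2(B_{2r}(x))}\le e^{CM^{1/3}}\|u\|_{L^2(B_r(x))}
\label{doubling}
\end{equation}
on all geodesic balls, with $C=C(\mathcal M)$. It serves only to bound the growth of $u$ at the initial scale.

Several ingredients come from earlier work. The recursion in Proposition \ref{local}, and the idea of combining growth bounds centered at the vertices of a simplex, are due to Logunov \cite{Lo18}. Cut-offs of relative width $1/\tau$ in Carleman estimates go back to \cite{DF90}, and a comparison with the flat Laplacian at small scales appears in \cite[Lemma 1]{Zhu26}. Lemma \ref{base} is a local form of \cite[Theorem 4]{Zhu19}; we prove it by the standard method, see \cite{HS89,Han00}. The new step is Lemma \ref{codim}. It resembles the cone splitting of Naber and Valtorta \cite{NV17}, but here the growth may drop by a fixed fraction of $N$, rather than by a small additive constant. The closest statement we know is due to Foster and Gallegos \cite{FG25}. For gradients of Euclidean harmonic functions, they refine Logunov's scheme and count bad cubes with exponent $n-2+\delta$.

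Section 2 contains the maximum principle and the monotonicity of growth. In Section 3 we prove the codimension two lemma and Theorem \ref{main}. The Appendix treats solutions with bounded doubling. Balls and cubes are closed, cubes are parallel to the axes, and $2B$, $2Q$ denote concentric doubles. A half-integer is an element of $\mathbb Z+\frac12$. Constants $C$ depend only on $n$ unless we say otherwise.

\section{Maximum principle and monotonicity of growth}

From now on $\triangle$ is the Euclidean Laplacian and $\Omega$ is the unit ball of $\mathbb R^n$. Except in the proof of Theorem \ref{main}, $u\in W^{4,2n}(\Omega)$ is a real function which vanishes identically on no ball and satisfies
\begin{equation}
|\triangle^2u|\le\theta\sum_{k=0}^4|\nabla^ku|\quad\mbox{a.e.}
\label{ineq}
\end{equation}
for a small $\theta>0$. This inequality is inherited by $v(y)=u(x+\rho y)$ when $\rho\le1$. If $\theta$ is below a dimensional constant and $B_{2\rho}(x)\subset\Omega$, we have the interior estimate
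\begin{equation}
\|v\|_{C^{3,1/2}(B_1)}+\|v\|_{W^{4,2n}(B_1)}\le C\|v\|_{L^2(B_2)}.
\label{interior}
\end{equation}
Indeed, the $L^p$ theory for $\triangle^2$ \cite{ADN59} gives
$$\|v\|_{W^{4,2n}(B_s)}\le C\|\triangle^2v\|_{L^{2n}(B_t)}+C(t-s)^{-C}\|v\|_{L^2(B_t)},\qquad 1\le s<t\le2.$$
The first term on the right is at most $C\theta\|v\|_{W^{4,2n}(B_t)}$ and is absorbed by the usual iteration. The H\"older bound follows by Sobolev embedding.

Given a pole $p$ and a number $\tau$, write $r=r(x)=|x-p|$ and
$$\|f\|_E^2=\int_Ef^2\,r^{-2\tau-n}\,dx,\qquad \|f\|=\|f\|_{\mathbb R^n}.$$
The only Carleman estimate we need is the following classical one; compare \cite{ABG81}.

\begin{lemma}\label{carleman}
If $\tau$ is a half-integer and $f\in W^{4,2}(\mathbb R^n)$ has compact support in $\mathbb R^n\setminus\{p\}$, then $\|f\|\le16\|r^4\triangle^2f\|$.
\end{lemma}

\begin{proof}
Put $r=e^t$ and $f=e^{\tau t}w$, so that $\|f\|$ is the norm of $w$ in $L^2(\mathbb R\times S^{n-1})$. On spherical harmonics of degree $l$ we have $r^2\triangle=(\partial_t-l)(\partial_t+l+n-2)$. After a Fourier transform in $t$, this acts on $w$ as multiplication by $(i\xi+\tau-l)(i\xi+\tau+l+n-2)$, which has modulus at least $\frac14$. Hence $\|f\|\le4\|r^2\triangle f\|$. Apply this once more, to $\triangle f$ and with $\tau-2$ in place of $\tau$.
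\end{proof}

\begin{lemma}\label{max}
There is $\tau_0=\tau_0(n)$ with the following property. Let $\tau\ge\tau_0$ be a half-integer and $\theta\le\tau^{-5}$. Let $p\in\Omega$, let $K\subset\Omega\setminus\{p\}$ be compact, and suppose that the boundary layer
$$\Gamma=\{x\in K:\dist(x,\partial K)\le r(x)/\tau\}$$
satisfies $\int_\Gamma r^{-n}\,dx\le1$. Then
$$\sup_K r^{-\tau}|u|\le\tau^{n+4}\sup_\Gamma r^{-\tau}|u|.$$
\end{lemma}

\begin{proof}
Write $d(x)=\dist(x,\partial K)$. Take a smooth cut-off $\eta$ which equals $1$ on $K\cap\{d\ge r/(2\tau)\}$, is supported in $K\cap\{d\ge r/(4\tau)\}$, and satisfies $|\nabla^k\eta|\le C(\tau/r)^k$ for $0\le k\le4$. Let $B^x$ be the ball with center $x$ and radius $r(x)/(8\tau)$. Then $2B^x\subset K$ for $x\in\supp\eta$, and $2B^x\subset\Gamma$ for $x\in\supp\nabla\eta$. The weight $r^{-2\tau-n}$ varies by a bounded factor on $2B^x$, so \eqref{interior} gives
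\begin{equation}
\tau^{-n/2}r(x)^{-\tau}|u(x)|+\sum_{k=0}^4\tau^{-k}\|r^k\nabla^ku\|_{B^x}\le C\|u\|_{2B^x},\qquad x\in\supp\eta.
\label{small}
\end{equation}
Cover each of $\supp\eta$ and $\supp\nabla\eta$ by balls $B^x$ centered in it whose doubles have bounded overlap. Summing the squares in \eqref{small}, we get for $0\le k\le4$
$$\|r^k\nabla^ku\|_{\supp\eta}\le C\tau^k\|u\|_K,\qquad \|r^k\nabla^ku\|_{\supp\nabla\eta}\le C\tau^k\|u\|_\Gamma.$$
Now Lemma \ref{carleman}, inequality \eqref{ineq} and the bound $r\le2$ yield
\begin{align*}
\|u\|_K\le\|\eta u\|+\|u\|_\Gamma
&\le16\|r^4\eta\triangle^2u\|+16\|r^4[\triangle^2,\eta]u\|+\|u\|_\Gamma\\
&\le C\theta\tau^4\|u\|_K+C\tau^4\|u\|_\Gamma.
\end{align*}
Since $\theta\tau^4\le1/\tau_0$, the first term is absorbed, and
$\|u\|_K\le C\tau^4\|u\|_\Gamma\le C\tau^4\sup_\Gamma r^{-\tau}|u|$.
By \eqref{small}, $r^{-\tau}|u|\le C\tau^{n/2}\|u\|_K$ on $K\setminus\Gamma$. The lemma follows for large $\tau_0$.
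\end{proof}

Set
$$S(p,t)=\sup_{B_t(p)}|u|,\qquad b=n+5.$$
We say that $u$ has \emph{growth at most $N$ in $B_t(p)$} if $B_t(p)\subset\Omega$ and
\begin{equation}
S(p,s)\le N^b(s/\rho)^NS(p,\rho)\qquad\mbox{for all }0<\rho\le s\le t.
\label{growth}
\end{equation}
This property passes to smaller concentric balls. The next lemma shows that it can be tested on a single pair of radii.

\begin{lemma}\label{mono}
Let $\tau\ge\tau_0$ be a half-integer, $\theta\le\tau^{-5}$, $B_R(p)\subset\Omega$ and $0<t\le R$. If
$$S(p,R)<\tau^{-b}(R/t)^\tau S(p,t),$$
then $u$ has growth at most $\tau$ in $B_t(p)$.
\end{lemma}

\begin{proof}
Let $f(s)=s^{-\tau}S(p,s)$. For $0<\rho\le R$, consider the annulus $K=\{(1-\frac1\tau)\rho\le r\le R\}$. Its boundary layer lies in the two shells $\{(1-\frac1\tau)\rho\le r\le\rho\}$ and $\{(1-\frac1\tau)R\le r\le R\}$. Thus $\int_\Gamma r^{-n}\le C/\tau$, and $r^{-\tau}|u|\le4\max\{f(\rho),f(R)\}$ on $\Gamma$. As we may take $\tau_0$ large, Lemma \ref{max} gives
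\begin{equation}
f(s)\le\tau^b\max\{f(\rho),f(R)\},\qquad 0<\rho\le s\le R.
\label{three}
\end{equation}
The hypothesis says that $f(t)>\tau^bf(R)$. So \eqref{three} with $s=t$ forces $f(\rho)>f(R)$ for every $\rho\le t$. For such $\rho$, \eqref{three} becomes $f(s)\le\tau^bf(\rho)$, which is \eqref{growth}.
\end{proof}

\section{Upper bounds of nodal sets}

We first show that, away from a subspace of codimension two, the growth drops by a fixed factor.

\begin{lemma}\label{codim}
For every $\epsilon\in(0,1)$ there is an integer $A=A(n,\epsilon)\ge\max\{32,2\tau_0\}$ with the following property. Let $N$, $N'$ be half-integers with
$$N\ge A,\qquad (1-2/A)N\le N'\le N,\qquad\theta\le N^{-6}.$$
Let $Q$ be a cube of diameter $d$ such that $u$ has growth at most $N$ in $B_{Ad}(x)$ for every $x\in Q$. Then the set
$$E=\{p\in Q: u\mbox{ does not have growth at most $N'$ in }B_d(p)\}$$
lies within distance $\epsilon d$ of an affine subspace of dimension $n-2$.
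\end{lemma}

\begin{proof}
Suppose that the conclusion fails. We derive a contradiction when $A$ is large in terms of $n$ and $\epsilon$. Note that Lemmas \ref{max} and \ref{mono} apply with every half-integer $\tau\in[N/2,2N]$.

\smallskip
\emph{Step 1: coordinates.} Choose $p_1,\dots,p_n\in E$ successively, each at distance more than $\epsilon d$ from the affine span of the preceding ones. Their convex hull contains an $(n-1)$-dimensional disc of radius $ad$, where $a=a(n,\epsilon)\in(0,1)$. Condition \eqref{growth} and the conclusions of Lemmas \ref{max} and \ref{mono} are invariant under similarities. We may therefore use coordinates $x=(x',x_n)$ in which $d=1$ and the disc is $\{x_n=0,\ |x'|\le a\}$. Then $0\in Q$, $|p_i|\le1$, and $\max_ip_i\cdot x\ge a|x'|$ for all $x$. Hence
\begin{equation}
1+\min_i|x-p_i|^2\le\varphi(x):=|x|^2-2a|x'|+2.
\label{ridge}
\end{equation}
Multiply $u$ by a constant so that $S(0,A)=A^N$, and put $h=N^{-1}\log|u|$.

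Let $R$ be a large number, to be fixed in terms of $n$ and $a$. Below, $o(1)$ denotes quantities that tend to zero as $A\to\infty$ with $n,a,R$ fixed, uniformly in all other data. For example, $N^{-1}\log N=o(1)$.

\smallskip
\emph{Step 2: bounds for $h$.} Let $1\le t\le A-1$. Since $p_i\in E$, the function $u$ does not have growth at most $N'$ in $B_t(p_i)$. By Lemma \ref{mono},
$$S(p_i,t)\le N^b\Big(\frac t{A-1}\Big)^{N'}S(p_i,A-1)\le N^b\,t^N\frac{A^N}{(A-1)^{N'}}.$$
As $N'/N\ge1-2/A$, it follows that $h\le\log t+o(1)$ in $B_t(p_i)$. Taking $t=\sqrt{\varphi(x)}$ and using \eqref{ridge}, we obtain
\begin{equation}
h(x)\le\tfrac12\log\varphi(x)+o(1),\qquad |x|\le2R.
\label{upper}
\end{equation}
On the other hand, $u$ has growth at most $N$ in $B_A(0)$, so $S(0,R)\ge N^{-b}R^N$. Thus there is a point $y$ with
\begin{equation}
|y|\le R,\qquad h(y)\ge\log R-o(1).
\label{lower}
\end{equation}
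For large $A$, \eqref{upper} and \eqref{lower} give $\varphi(y)\ge R^2-1$, that is, $(R^2-|y|^2)+2a|y'|\le3$. After reversing the $x_n$-axis if necessary, we conclude that
\begin{equation}
|y-Re_n|\le C(a),\qquad e_n=(0,\dots,0,1).
\label{axis}
\end{equation}

\smallskip
\emph{Step 3: moving the pole.} Consider the function
$$\psi(z)=\log|z|+\frac{z_n+a|z'|}{|z|^2}.$$
Near $e_n$ it equals $\log z_n+1/z_n+a|z'|/z_n^2+O(|z'|^2)$, so it has a strict local minimum $\psi(e_n)=1$. Fix $\delta\in(0,\frac14)$ and $\kappa>0$, depending only on $a$, such that
\begin{equation}
\psi(z)\ge1+\kappa\qquad\mbox{for }\delta\le|z-e_n|\le2\delta.
\label{gap}
\end{equation}

We apply Lemma \ref{max} with the pole $p=-e_n$, the ball $K=B_{2\delta R}(Re_n)$, and a half-integer $\tau$ within distance $1$ of $(1+\frac1R)N$. By \eqref{axis}, $y\in K$ if $R$ is large. On $K$ we have $R/2\le r\le2R$. So, for large $A$, the boundary layer satisfies $\int_\Gamma r^{-n}\le C/\tau\le1$ and lies in $\{\delta R\le|x-Re_n|\le2\delta R\}$. Taking logarithms in the lemma and dividing by $N$, we get
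\begin{equation}
G(y)\le\sup_\Gamma G+o(1),\qquad G(x):=h(x)-\log R-\Big(1+\frac1R\Big)\log\frac{|x+e_n|}R.
\label{G}
\end{equation}
By \eqref{lower},
$$G(y)\ge-\Big(1+\frac1R\Big)\log\Big(1+\frac1R\Big)-o(1)\ge-\frac1R-\frac1{R^2}-o(1).$$
For $x=Rz\in\Gamma$ we have $\frac12\le|z|\le\frac32$. Hence \eqref{upper}, Taylor's formula in $1/R$ and \eqref{gap} give
\begin{align*}
G(x)&\le\frac12\log\Big(|z|^2-\frac{2a|z'|}R+\frac2{R^2}\Big)-\Big(1+\frac1R\Big)\log\Big|z+\frac{e_n}R\Big|+o(1)\\
&\le-\frac{\psi(z)}R+\frac C{R^2}+o(1)\ \le\ -\frac{1+\kappa}R+\frac C{R^2}+o(1).
\end{align*}
Thus \eqref{G} implies $\kappa/R\le C/R^2+o(1)$. This is false if we first fix $R$ large and then take $A$ large.
\end{proof}

Let $Z=\{u=0\}$. The next remark allows us to discard a small family of subcubes.

\begin{lemma}\label{cover}
Let $\mathcal F$ be a family of cubes in $\Omega$ which contains all subcubes of its members. Suppose that every $Q\in\mathcal F$ contains finitely many cubes $q_i$ such that
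\begin{equation}
\sum_i\diam^{n-1}(q_i)\le\tfrac12\diam^{n-1}(Q),\qquad H^{n-1}\Big(Z\cap Q\setminus\bigcup_iq_i\Big)\le L\diam^{n-1}(Q).
\label{half}
\end{equation}
Then $H^{n-1}(Z\cap Q)\le2L\diam^{n-1}(Q)$ for every $Q\in\mathcal F$.
\end{lemma}

\begin{proof}
Apply \eqref{half} to $Q$, then to each $q_i$, and so on. The cubes of generation $j$ satisfy $\sum\diam^{n-1}(q)\le2^{-j}\diam^{n-1}(Q)$. So the points covered by every generation form an $H^{n-1}$-null set. The rest of $Z\cap Q$ has measure at most $\sum_{j\ge0}2^{-j}L\diam^{n-1}(Q)$.
\end{proof}

Our induction starts from a qualitative bound, which is proved in the Appendix.

\begin{lemma}\label{base}
For every $D\ge1$ there is $L=L(n,D)$ with the following property. Let $\theta\le1/L$, and let $Q$ be a cube such that $2q\subset\Omega$ and $\sup_{2q}|u|\le D\sup_q|u|$ for all cubes $q\subset Q$. Then $H^{n-1}(Z\cap Q)\le2L\diam^{n-1}(Q)$.
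\end{lemma}

We now fix the constants. Divide a cube of diameter $d$ into $J^n$ equal subcubes. By comparing volumes, at most $C_0(n)J^{n-2}$ of them come within distance $d/J$ of a given affine subspace of dimension $n-2$. Fix an integer $J\ge\max\{2,2C_0\}$, and let $A=A(n,1/J)$ be given by Lemma \ref{codim}. Both depend only on $n$.

Let $\mathcal F_N$ be the family of cubes $Q$ such that $u$ has growth at most $N$ in $B_{A\diam(Q)}(x)$ for every $x\in Q$. It contains all subcubes of its members.

\begin{proposition}\label{local}
There are $N_0\ge A$, $C$ and $\alpha>0$, depending only on $n$, such that for every half-integer $N\ge N_0$ with $\theta\le N^{-6}$, and every $Q\in\mathcal F_N$,
$$H^{n-1}(Z\cap Q)\le CN^\alpha\diam^{n-1}(Q).$$
\end{proposition}

\begin{proof}
Let $F(N)\in[0,\infty]$ be the supremum of $H^{n-1}(Z\cap Q)/\diam^{n-1}(Q)$ over $Q\in\mathcal F_N$. Suppose that $N\ge A$ and $\theta\le N^{-6}$. Choose a half-integer $N'$ between $(1-2/A)N$ and $(1-1/A)N$. We claim that
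\begin{equation}
F(N)\le2JA\,F(N').
\label{recursion}
\end{equation}
Let $Q\in\mathcal F_N$ have diameter $d$, and let $E$ be as in Lemma \ref{codim}. Divide $Q$ into $J^n$ equal subcubes, and let $q_i$ be those that meet $E$. By that lemma,
$$\sum_i\diam^{n-1}(q_i)\le C_0J^{n-2}(d/J)^{n-1}\le\tfrac12d^{n-1}.$$
Divide each of the other subcubes into $A^n$ equal cubes. This produces at most $(JA)^n$ cubes of diameter $d/(JA)$. They do not meet $E$, so they belong to $\mathcal F_{N'}$. Hence \eqref{half} holds with $L=JA\,F(N')$, and Lemma \ref{cover} gives \eqref{recursion}.

Iterate \eqref{recursion} until we reach a half-integer $N_*<A$. The condition on $\theta$ persists as $N$ decreases. Since $N_*\ge A-2\ge1$, there are at most $A\log N$ steps. Therefore
$$F(N)\le N^\alpha F(N_*),\qquad\alpha=A\log(2JA).$$
A cube $q$ with center $x$ and diameter $s$ satisfies $B_{s/(2\sqrt n)}(x)\subset q\subset2q\subset B_s(x)$. So, by \eqref{growth}, the cubes of $\mathcal F_{N_*}$ satisfy the hypothesis of Lemma \ref{base} with $D=A^b(2\sqrt n)^A$. Choosing $N_0\ge\max\{A,L(n,D)\}$, we obtain $F(N_*)\le2L(n,D)$.
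\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend on $\mathcal M$. Let $u\not\equiv0$ solve \eqref{eq}. By elliptic regularity $u\in W^{4,2n}(\mathcal M)$, and by \eqref{doubling} it vanishes identically on no ball. Let $\ell=cM^{-2}$, where $c>0$ is a small constant to be chosen. Given $x_0\in\mathcal M$, put
$$v(x)=u(\exp_{x_0}(\ell x)),\qquad x\in\Omega.$$
In normal coordinates on $B_\ell(x_0)$, the leading coefficients of $\triangle_g^2$ differ from those of $\triangle^2$ by $O(\ell)$, and the other coefficients are bounded. So $v$ satisfies \eqref{ineq} with
$$\theta=C(\ell+M\ell^4)\le2CcM^{-2}.$$
We apply the preceding notation and results to $v$. For small $c$, estimate \eqref{interior} and a bounded number of applications of \eqref{doubling} give
$$S(p,\tfrac14)\le C\|v\|_{L^2(B_{1/2}(p))}\le2^{C_1M^{1/3}}S(p,\tfrac18),\qquad|p|\le\tfrac18,$$
with $C_1$ independent of $c$ and $x_0$. Choose a half-integer $N$ with $N_0\le N\le C_2M^{1/3}$ and $N^{-b}2^N>2^{C_1M^{1/3}}$. Then fix $c=c(\mathcal M)$ so small that $\theta\le C_2^{-6}M^{-2}\le N^{-6}$.

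By Lemma \ref{mono}, $v$ has growth at most $N$ in $B_{1/8}(p)$ whenever $|p|\le\frac18$. Thus the cube with center $0$ and diameter $1/(8A)$ belongs to $\mathcal F_N$. By Proposition \ref{local}, the nodal set of $u$ has measure at most $CN^\alpha\ell^{n-1}$ in the geodesic ball with center $x_0$ and radius $\ell/(16A\sqrt n)$. Covering $\mathcal M$ by $C\ell^{-n}$ such balls, we conclude that
$$H^{n-1}(\{u=0\})\le CN^\alpha\ell^{-1}\le CM^{2+\alpha/3}.$$
This is the theorem, with $\beta=2+\alpha/3$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{base}]
By Lemma \ref{cover}, it suffices to find $L$ such that, when $\theta\le1/L$, every cube $Q$ as in the statement contains cubes $q_i$ satisfying \eqref{half}. Suppose that this fails for each $L=j\in\mathbb N$, and rescale the offending cubes to $Q=[-1,1]^n$. We get functions $u_j$ which satisfy \eqref{ineq} in $2Q$ with $\theta=1/j$, such that
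$$\sup_Q|u_j|=1,\qquad\sup_{2Q}|u_j|\le D,$$
and such that no choice of $q_i$ satisfies \eqref{half} for $Z=\{u_j=0\}$ and $L=j$. By \eqref{interior}, a subsequence converges in $C^3$, locally in the interior of $2Q$, to a biharmonic function $w\not\equiv0$. Being analytic, $w$ has a finite order of vanishing $m\ge0$ at each point. Let $\Sigma\subset Q$ be the compact set where $m\ge4$.

At a point of $\Sigma$, the leading Taylor polynomial $P$ of $w$ is biharmonic and homogeneous of degree $m\ge4$. So it is not a function of a single linear form. Hence the constant vectors $\nabla\partial^\gamma P$, $|\gamma|=m-1$, are not all parallel. It follows that $\Sigma$ is covered by the countably many $(n-2)$-dimensional submanifolds
$$\{\partial^\gamma w=\partial^{\gamma'}w=0,\ \ \nabla\partial^\gamma w\wedge\nabla\partial^{\gamma'}w\ne0\}.$$
Thus $H^{n-1}(\Sigma)=0$. We can therefore choose finitely many cubes $q_i\subset Q$ which satisfy the first inequality in \eqref{half} and cover a relatively open neighborhood $U$ of $\Sigma$ in $Q$.

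Now let $x\in Q\setminus U$, so that $m\le3$ at $x$. There is a basis of unit vectors $\xi_1,\dots,\xi_n$ with $\partial_{\xi_k}^mw(x)\ne0$ for all $k$. So there is a ball $V$ centered at $x$ on which no $\partial_{\xi_k}^mu_j$ vanishes, for all large $j$. The set $Z_j=V\cap\{u_j=0\}$ then lies in the $C^1$ hypersurfaces
$$\{\partial_{\xi_1}^lu_j=0,\ \partial_{\xi_1}^{l+1}u_j\ne0\},\qquad 0\le l<m.$$
By Rolle's theorem, $Z_j$ meets each line parallel to some $\xi_k$ at most three times. If $\nu$ denotes the unit normal, the area formula for the projections along the $\xi_k$ gives
$$H^{n-1}(Z_j)\le C(\xi_1,\dots,\xi_n)\sum_{k=1}^n\int_{Z_j}|\nu\cdot\xi_k|\,dH^{n-1}\le C(\xi_1,\dots,\xi_n)\diam^{n-1}(V).$$
Finitely many such balls $V$ cover the compact set $Q\setminus U$. Hence the measure of $\{u_j=0\}\cap Q\setminus\bigcup_iq_i$ stays bounded along the subsequence. So \eqref{half} holds with $L=j$ for large $j$, a contradiction.
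\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN59} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{ABG81} W. O. Amrein, A. M. Berthier and V. Georgescu, \emph{$L^p$-inequalities for the Laplacian and unique continuation}, Ann. Inst. Fourier 31 (1981), 153--168.

\bibitem{DF88} H. Donnelly and C. Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988), 161--183.

\bibitem{DF90} H. Donnelly and C. Fefferman, \emph{Growth and geometry of eigenfunctions of the Laplacian}, in Analysis and Partial Differential Equations, Lecture Notes in Pure and Appl. Math. 122, Dekker, 1990, 635--655.

\bibitem{FG25} B. Foster and J. Gallegos, \emph{Propagation of smallness near codimension two for gradients of harmonic functions}, arXiv:2508.21214.

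\bibitem{Han00} Q. Han, \emph{Schauder estimates for elliptic operators with applications to nodal sets}, J. Geom. Anal. 10 (2000), 455--480.

\bibitem{HS89} R. Hardt and L. Simon, \emph{Nodal sets for solutions of elliptic equations}, J. Differential Geom. 30 (1989), 505--522.

\bibitem{Lo18} A. Logunov, \emph{Nodal sets of Laplace eigenfunctions: polynomial upper estimates of the Hausdorff measure}, Ann. of Math. (2) 187 (2018), 221--239.

\bibitem{NV17} A. Naber and D. Valtorta, \emph{Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math. 70 (2017), 1835--1897.

\bibitem{OAI26} OpenAI, \emph{Power-law violations of Yau's nodal upper bound}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Yau82} S.-T. Yau, \emph{Problem section}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 669--706.

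\bibitem{Zhu19} J. Zhu, \emph{Doubling inequality and nodal sets for solutions of bi-Laplace equations}, Arch. Ration. Mech. Anal. 232 (2019), 1543--1595.

\bibitem{Zhu26} J. Zhu, \emph{Upper bounds of nodal sets for solutions of bi-Laplace equations: II}, arXiv:2603.04677.

\end{thebibliography}
\end{document}
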